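\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbb}
\newcommand{\mcl}{\mathcal}
\newcommand{\frk}{\mathfrak}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ep}{\varepsilon}
\newcommand{\bdy}{\partial}
\newcommand{\Pb}{\mathbb P^{\mathrm{ball}}}
\newcommand{\Pl}{\mathbb P^{\mathrm{loop}}}
\newcommand{\QS}{\mathrm{QS}_2}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\capa}{cap}

\title{Exact dimensions on the outer boundary of a\\ Liouville quantum gravity metric ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

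\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be the outer boundary of a $\gamma$-Liouville quantum gravity (LQG) metric ball. For $\gamma=\sqrt{8/3}$, the case of the Brownian map, we compute the Euclidean dimension of every subcritical boundary chaos measure on $\Gamma$. The measure with parameter $\alpha\in(-1,1)$ is carried by metric $\alpha$-thick points and has dimension $(1-\alpha^2)(Q-\alpha)/(Q-2\alpha)$, where $Q=5/\sqrt6$. It follows that the quantum length measure on $\Gamma$ has Euclidean dimension exactly one, that $\Gamma$ has dimension greater than $1.111$, and that the metric net has dimension greater than $1.836$, which exceeds the dimension $7/4$ of SLE$_6$.

The proof rests on an exact identity. Given the quantum surface outside of $\Gamma$, the logarithm of the derivative of the uniformizing map has the same conditional mean for $\Gamma$ as for an SLE$_{8/3}$ loop. For general $\gamma\in(0,2)$, with $\xi=\gamma/d_\gamma$ and $Q=2/\gamma+\gamma/2$, we also show that harmonic measure on $\Gamma$ has quantum dimension $1/(\xi Q)$ and that the metric net has Euclidean dimension at least $1+\xi Q$.
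\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $h$ be a variant of the planar Gaussian free field (GFF) and let $\gamma\in(0,2)$. The formal metric tensor $e^{\gamma h}(dx^2+dy^2)$ of $\gamma$-Liouville quantum gravity gives rise to an area measure $\mu_h$ and to a distance function $D_h$~\cite{DDDF,GM21}. We write $d_\gamma$ for the Hausdorff dimension of the plane under $D_h$, and set
\[
\xi=\gamma/d_\gamma,\qquad Q=2/\gamma+\gamma/2 .
\]
When $\gamma=\sqrt{8/3}$ one has $d_\gamma=4$, $\xi=1/\sqrt6$ and $Q=5/\sqrt6$. In this case the LQG sphere is the Brownian map, equipped with a conformal structure~\cite{MS1,MS2}.

Few exact results describe how the sets defined by $D_h$ sit in the Euclidean plane. The main one is due to Gwynne~\cite{G20}, and was completed by a zero-one law of Gwynne, Pfeffer and Sheffield~\cite{GPS}: the boundary of a $D_h$-ball has Euclidean dimension $2-\xi Q+\xi^2/2$. This equals $5/4$ for $\gamma=\sqrt{8/3}$. The calculation is possible because the position of a point relative to the ball is governed by a single distance, which one can shift by adding a bump function far away.

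A ball has infinitely many holes, and this method does not determine the size of its \emph{outer} boundary. A point of the outer boundary must also be accessible from infinity, which is a constraint at every scale. The same difficulty arises for the \emph{metric net}, the set swept out by the outer boundaries as the radius grows. For $\gamma=\sqrt{8/3}$ these sets are the boundary and the trace of the quantum Loewner evolution $\mathrm{QLE}(8/3,0)$ of Miller and Sheffield~\cite{MSqle,MS1}.

It is shown in~\cite{GPS} that the outer boundary has strictly smaller dimension than the full boundary, by a non-explicit amount. Bhatia, Gwynne and Harper~\cite{BGH} have recently obtained lower bounds for the dimensions of exceptional sets in LQG, using Lipschitz functions and the worst-case KPZ relation of~\cite{GP}. For the outer boundary at $\gamma=\sqrt{8/3}$, that relation gives less than the trivial bound $1$.

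In this paper we show that part of the Euclidean geometry of the outer boundary is exactly solvable when $\gamma=\sqrt{8/3}$. The inside and the outside of the curve can be rotated against each other without changing the law of the surface. We prove that the conformal embedding, as a function of the rotation, is the boundary value of a holomorphic function. The mean value property then removes all dependence on the inside. So, in computing holomorphic expectations, we may replace the inside of the ball by a quantum disk, which turns the curve into an SLE$_{8/3}$ loop.

We obtain exact dimensions for a one-parameter family of measures on the outer boundary. For the outer boundary and the metric net themselves we obtain only lower bounds, which we do not expect to be sharp.

\subsection{Hausdorff dimension of the outer boundary and the metric net}

In this subsection $h$ is a whole-plane GFF whose circle average $h_1(0)$ is zero. For $s>0$, let $\mcl B_s^\bullet$ be the union of the closed $D_h$-ball of radius $s$ around $0$ and the bounded components of its complement. Its boundary is a Jordan curve~\cite{GPS}. The metric net is
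\[
\mcl N_s=\bigcup_{t\leq s}\bdy\mcl B_t^\bullet .
\]
As in~\cite{G20}, we write $\dim_{\mcl H}^0$ and $\dim_{\mcl H}^\gamma$ for Hausdorff dimension in the Euclidean metric and in $D_h$ (the \emph{quantum} dimension). The \emph{metric $\alpha$-thick points} are
\[
\wh{\mcl T}_h^\alpha=\Big\{z:\ \sup_{u,v\in B_r(z)}D_h(u,v)=r^{\xi(Q-\alpha)+o(1)}\text{ as }r\to0\Big\}.
\]
For $\alpha\in(-1,1)$ put
\begin{equation}\label{eq-Delta}
\Delta(\alpha)=(1-\alpha^2)\,\frac{Q-\alpha}{Q-2\alpha}.
\end{equation}

\begin{thm}\label{thm-sets}
Let $\gamma=\sqrt{8/3}$. For each $s>0$ and $\alpha\in(-1,1)$, a.s.
\[
\dim_{\mcl H}^0\big(\bdy\mcl B_s^\bullet\cap\wh{\mcl T}_h^\alpha\big)\geq\Delta(\alpha)
\quad\text{and}\quad
\dim_{\mcl H}^0\big(\mcl N_s\cap\wh{\mcl T}_h^\alpha\big)\geq\Delta(\alpha)+\xi(Q-\alpha).
\]
In particular, taking $\alpha=0.45$ and $\alpha=0.06$ respectively, a.s.
\[
\dim_{\mcl H}^0\bdy\mcl B_s^\bullet>1.111\quad\text{and}\quad\dim_{\mcl H}^0\mcl N_s>1.836 .
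\]
\end{thm}

Together with~\cite{GPS}, this places the dimension of the outer boundary in $(1.111,1.25)$. The process $\mathrm{QLE}(8/3,0)$ is constructed by repeatedly resampling the tip of an SLE$_6$ curve. That curve has dimension $7/4$ and its outer boundary has dimension $4/3$. So the resampling makes the trace strictly larger, while it makes the outer boundary strictly smaller.

The case $\alpha=0$ has a counterpart for every $\gamma$, with a simpler proof. Say that a measure \emph{has dimension $\Delta$} if it is carried by a set of dimension $\Delta$ and vanishes on all Borel sets of smaller dimension.

\begin{thm}\label{thm-general}
Let $\gamma\in(0,2)$ and $s>0$. Almost surely, harmonic measure from $\infty$ on $\bdy\mcl B_s^\bullet$ has quantum dimension $1/(\xi Q)$, and $\dim_{\mcl H}^0\mcl N_s\geq1+\xi Q$.
\end{thm}

\subsection{Chaos measures and thick points on the outer boundary}\label{sec-chaos}

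Let $\gamma=\sqrt{8/3}$. Our exact results are most naturally stated on the sphere. Let $\QS$ be the infinite measure on quantum spheres $(\wh{\BB C},h,0,\infty)$ with two marked points~\cite{DMS}. Let $\Pb$ be $\QS$ conditioned on the event $\{D_h(0,\infty)>1\}$, which has finite mass, and let $\Gamma=\bdy\mcl B_1^\bullet$.

Let $f$ be a conformal map from $\BB D^*=\{|w|>1\}$ to the outside of $\Gamma$ which fixes $\infty$, and put
\[
U=h\circ f+Q\log|f'| .
\]
Near $\bdy\BB D$, the field $U$ looks like a free-boundary GFF (see Section~\ref{sec-prelim}). So for $\alpha\in(-1,1)$ we can define the boundary chaos measures
\begin{equation}\label{eq-chaos}
\nu^\alpha(dx)=\lim_{\ep\to0}\ep^{\alpha^2}e^{\alpha U_\ep(x)}\,dx\quad\text{on }\bdy\BB D,
\qquad \frk m^\alpha=f_*\nu^\alpha\quad\text{on }\Gamma ,
\end{equation}
where $U_\ep$ denotes the semicircle average. The measure $\frk m^0$ is a multiple of harmonic measure, and $\frk m^{\gamma/2}$ is the quantum length measure. Our main result is the following.

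\begin{thm}[Dimension of the chaos measures]\label{thm-main}
Fix $\alpha\in(-1,1)$. Then $\Pb$-a.s., for $\frk m^\alpha$-a.e.\ $z$, we have $z\in\wh{\mcl T}_h^\alpha$ and
\[
\lim_{r\to0}\frac{\log\frk m^\alpha(B_r(z))}{\log r}=\Delta(\alpha),
\qquad
\lim_{r\to0}\frac{\log\frk m^0(B_r(z))}{\log r}=\frac{Q-\alpha}{Q-2\alpha}.
\]
In particular, $\frk m^\alpha$ has Euclidean dimension $\Delta(\alpha)$.
\end{thm}

The value $\Delta(0)=1$ is Makarov's theorem~\cite{Mak}. We also have $\Delta(\gamma/2)=1$. Thus quantum length has Euclidean dimension one, and it is carried by $\gamma/2$-thick points. By comparison, the quantum dimension of the full ball boundary is attained on the $\gamma$-thick points~\cite{G20}.

Theorem~\ref{thm-main} comes from the following identity. Let $\Pl$ be the law of a quantum sphere together with an independent SLE$_{8/3}$ loop $\Gamma$ separating $0$ from $\infty$, normalized as in Section~\ref{sec-prelim}. Under either law, choose $f$ so that $f(1)$ is a sample from quantum length. Let $f^\circ$ be the composition of $f$ with the affine map for which $f^\circ(w)=w+O(1/w)$ at $\infty$. Let $\phi:\BB R/2\pi\BB Z\to\bdy\BB D$ trace the circle counterclockwise from $1$, at constant speed with respect to $\nu^{\gamma/2}$.

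\begin{thm}[Conditional mean of the uniformizing map]\label{thm-mean}
There is a holomorphic function $F_\phi$ on $\BB D^*$, determined by $\phi$ alone, such that under both $\Pb$ and $\Pl$,
\[
\BB E[f^\circ(w)\mid U]=F_\phi(w)\quad\text{and}\quad\BB E[\log (f^\circ)'(w)\mid U]=\log F_\phi'(w),\qquad\forall w\in\BB D^* .
\]
\end{thm}

The function $F_\phi$ is characterized by the fact that $F_\phi\circ\phi$ extends holomorphically to the unit disk. So it solves the problem of welding a chaos measure to Lebesgue measure, which was studied by Astala, Jones, Kupiainen and Saksman~\cite{AJKS}. We do not use their results.

\subsection{Outline}

Section~\ref{sec-prelim} states the known facts which we use. Section~\ref{sec-twist} contains a deterministic statement about a family of weldings indexed by a twist. In Section~\ref{sec-energy} we check its hypothesis and obtain Theorem~\ref{thm-mean}. In Section~\ref{sec-local} we show that local exponents exist at $\frk m^\alpha$-typical points, compute them for the loop, and transfer them to the ball. Theorems~\ref{thm-sets} and~\ref{thm-general} are proven in Sections~\ref{sec-sets} and~\ref{sec-general}.

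Two classical ideas lie behind Section~\ref{sec-twist}. The first is that the twist in a smooth welding can be made complex, as for complex earthquakes~\cite{McM}. The second is that the area form on $H^{1/2}$ is invariant under reparametrization~\cite{NS}. Our welding homeomorphisms are far from quasisymmetric, so we work with the area form directly. The computation for the loop uses the welding theorems of Sheffield~\cite{She} and of Duplantier, Miller and Sheffield~\cite{DMS}.

\subsection{Basic notation}

We write $\BB T=\BB R/2\pi\BB Z$. Integrals over $\BB T$ are with respect to the uniform probability measure. The family of the $2^n$ closed dyadic arcs of generation $n$ is denoted by $\mcl D_n$. The symbols $B_r(z)$, $\diam$, $\dist$ and $\Area$ are Euclidean, and $\capa$ is logarithmic capacity. We write $a\preceq b$ if $a\leq Cb$ for a constant $C$. The letter $\theta$ denotes a positive deterministic exponent, which may change from line to line.

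Throughout Sections~\ref{sec-prelim}--\ref{sec-local} we take $\gamma=\sqrt{8/3}$. Adding $\frac2\gamma\log\lambda$ to a field then multiplies quantum lengths by $\lambda$, distances by $\lambda^{1/2}$, and areas by $\lambda^2$. We call this \emph{rescaling by $\lambda$}.

\section{Two random loops on the quantum sphere}\label{sec-prelim}

\subsection{Known results}

Under $\QS$, the space $(\wh{\BB C},D_h,\mu_h)$ is the doubly marked free Brownian sphere, up to constants~\cite{MS2,GM21}. If its embedding is averaged over dilations and rotations, then $\QS$ becomes a multiple of the law of
\begin{equation}\label{eq-LF}
h=\wt h+c,\qquad \wt h=h^0-\gamma\log|\cdot|+(2\gamma-2Q)\log_+|\cdot| ;
\end{equation}
see~\cite{AHS24}. Here $h^0$ is a whole-plane GFF and $c$ is sampled independently from $e^{(2\gamma-2Q)c}\,dc$.

A \emph{pointed quantum disk} is a quantum disk weighted by its area, with an interior point sampled from area. Parametrize it by $\BB D^*$, with the marked point at $\infty$ and a uniform rotation. Its field near $\bdy\BB D$ is then absolutely continuous with respect to a free-boundary GFF, modulo additive constant~\cite{ARS}.

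\begin{prop}[The metric determines the conformal structure locally]\label{prop-conformal}
Consider any coupling of two quantum spheres whose laws are absolutely continuous with respect to $\QS$. Let $\chi$ be a random orientation-preserving homeomorphism between open subsets of the two spheres which preserves internal metrics and area measures. Then $\chi$ is a.s.\ conformal.
\end{prop}

This is a consequence of~\cite{GMS}. It is shown there that random walk on the Poisson--Voronoi tessellation, which is defined locally from $(D_h,\mu_h)$, converges to Brownian motion modulo time change. Hence $\chi$ maps Brownian paths to Brownian paths. The argument for arbitrary couplings is written out in~\cite[Section 12]{HWWM}.

The next statement is the spatial Markov property of the Brownian sphere; see~\cite{MSax,MS1,MS2,LG19} and~\cite[Section 3]{LG22}. Let $\BB N_0$ be the Brownian snake excursion measure, and let $W_*$ be the minimal label of an excursion. Given $p\in\Gamma$, parametrize $\Gamma$ by quantum length with $\Gamma(0)=p$. The \emph{slice} $S_t$ is the part of the inside of $\Gamma$ which lies between the geodesics to $0$ from $\Gamma(-t)$ and $\Gamma(t)$, on the side of $p$.

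\begin{prop}[Markov property of the ball]\label{prop-ball}
Under $\Pb$, the quantum length $L$ of $\Gamma$ has a density. Sample $p\in\Gamma$ from quantum length and condition on $L$.
\begin{enumerate}[(i)]
\item The outside of $\Gamma$, marked by $\infty$ and $p$, is a pointed quantum disk of boundary length $L$ with a uniform boundary point. It is independent of the inside, viewed as an oriented metric measure space with its internal metric, its boundary length measure, and the marked points $0$ and $p$.
\item The inside is coded by a point measure of snake excursions indexed by $\BB R/L\BB Z$. Up to normalizing constants, this is a Poisson measure of intensity $ds\otimes\BB N_0(\,\cdot\cap\{W_*>-1\})$, plus one independent atom with $W_*=-1$ at a uniform position. If the extra atom is not in $[-t,t]$, then $S_t$, with the same structures as in (i), is a measurable function of the atoms in $[-t,t]$. This function commutes with rescaling.
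\end{enumerate}
\end{prop}

By Proposition~\ref{prop-conformal}, applied to two conditionally independent copies, the conformal structure of the inside is determined by the data in (i).

The SLE$_{8/3}$ loop measure is the measure on outer boundaries of Brownian loops~\cite{Wer}. Let $\mathrm{SLE}^{\mathrm{sep}}$ be its restriction to loops which surround $0$. It is the product of Haar measure on dilations and a finite measure on loops of capacity one. We normalize the latter to be a probability measure $\mathsf S$.

\begin{prop}[Welding of disks, \cite{AHS23,ACSW}]\label{prop-loop}
Under $\QS\otimes\mathrm{SLE}^{\mathrm{sep}}$, sample $p\in\Gamma$ from quantum length. Given the length $L$ of $\Gamma$, the two sides, each marked by $p$, are independent pointed quantum disks of boundary length $L$ with uniform boundary points.
\end{prop}

In the embedding where $\capa\Gamma=1$, the field is given by~\eqref{eq-LF} and $\Gamma$ is an independent sample from $\mathsf S$. We define $\Pl$ by restricting to the event
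\begin{equation}\label{eq-restrict}
\mu_U(\{2<|w|<3\})\in[1,2]
\end{equation}
and normalizing. Note that $(2Q-2\gamma)/\gamma=1/2$. So integrating out $c$ weights the law of $(\wt h,\Gamma)$ by a multiple of
\[
\mu_{\wt h}\big(f(\{2<|w|<3\})\big)^{1/2}.
\]
By the Koebe distortion theorem, the set in this formula lies in a deterministic compact subset of $\BB C\setminus\{0\}$. Hence $\Pl$ is well defined. Under it, $(\wt h,\Gamma)$ has a square-integrable density with respect to the product law.

\subsection{The twist}

Let $\BB P$ be either $\Pb$ or $\Pl$. Sample $p,p'\in\Gamma$ independently from quantum length, and take $f(1)=p$. Let $g$ be the conformal map from $\BB D$ to the inside of $\Gamma$ with $g(0)=0$ and $g(1)=p'$. Let $\psi:\BB T\to\bdy\BB D$ be such that $g\circ\psi$ traces $\Gamma$ counterclockwise from $p'$ at constant quantum speed. The \emph{twist} $T\in\BB T$ is defined by $f(\phi(T))=p'$, so that
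\begin{equation}\label{eq-weld}
f(\phi(s))=g(\psi(s-T)),\qquad\forall s\in\BB T .
\end{equation}
Write $\mcl I_q$ for the inside surface marked by $q\in\Gamma$. Then $\psi$ is a function of $\mcl I_{p'}$.

\begin{lem}\label{lem-twist}
Under $\BB P$, the twist $T$ is uniform and independent of $(U,\psi)$. If $x\in\bdy\BB D$ is chosen using only $U$ and independent randomness, then the conditional law of $\mcl I_{f(x)}$ given $(U,x)$ is the conditional law of $\mcl I_p$ given $L$. Finally, the laws of $U$ modulo additive constant under $\Pb$ and $\Pl$ are mutually absolutely continuous.
\end{lem}

\begin{proof}
Given $L$, the surface $\mcl I_p$ is independent of $U$. In the loop case this uses that~\eqref{eq-restrict} depends only on $U$. The conditional law of $\mcl I_p$ is invariant under moving the marked point by any fixed quantum length. This gives the second assertion.

By construction, $T$ is uniform and independent of $(U,\mcl I_p)$. By the second assertion with $x=\phi(T)$, the conditional law of $\mcl I_{p'}$ given $(U,T)$ does not depend on $T$. This gives the first assertion.

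Both laws in the last assertion are equivalent to the law of the pointed quantum disk of unit boundary length.
\end{proof}

For $w\in\BB D^*$, let $B(w)$ be the ball of radius $(|w|-1)/2$ centered at $w$.

\begin{lem}\label{lem-reg}
Under $\BB P$, there is an a.s.\ finite $C_U$, determined by $U$, such that $\diam\phi(I)\leq C_U|I|^\theta$ for every arc $I\subset\BB T$, and
\begin{equation}\label{eq-whitney}
\mu_h\big(f(B(w))\big)+D_h(f(w),\Gamma)\leq C_U(|w|-1)^\theta,\qquad 1<|w|\leq3 .
\end{equation}
Moreover, a.s.\ every homeomorphism of an open set which is conformal off $\Gamma$ is conformal.
\end{lem}

\begin{proof}
For the estimates we may take $U$ to be a free-boundary GFF. The bound on $\phi$ follows from the negative moments of boundary chaos~\cite{RV} and the Borel--Cantelli lemma.

Let $\ep=|w|-1$. The average of $U$ over $B(w)$ has variance $2\log\ep^{-1}+O(1)$. Consider the $1/\gamma$ moment of $\mu_U(B(w))$, and the $1/\xi$ moment of the $D_U$-diameter of $B(w)$ in a slightly larger ball. These moments are finite by~\cite{RV} and~\cite[Proposition 3.9]{DFGPS}. By scaling, both are at most $\ep^{Q-1+o(1)}$. Since $Q>2$, we can take a union bound over $O(\ep^{-1})$ balls at each dyadic scale. We get that all of these masses and diameters are $O(\ep^\theta)$. Summing the diameters along a ray gives~\eqref{eq-whitney}.

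The set $f(B(w))$ contains a ball of radius comparable to $\dist(f(w),\Gamma)$. Locally uniformly, the $\mu_h$-mass of a small ball is at least a fixed power of its radius. Thus $\dist(f(w),\Gamma)=O((|w|-1)^\theta)$, so the outside of $\Gamma$ is a H\"older domain. Boundaries of H\"older domains are conformally removable~\cite{JS}.
\end{proof}

\section{Averaging over the twist}\label{sec-twist}

This section is deterministic. For a continuous function $u:\BB T\to\BB C$ with Fourier coefficients $\wh u(k)$, put
\[
\mcl E(u)=\sum_{n\geq0}\sum_{I\in\mcl D_n}(\diam u(I))^2,\qquad
\mcl A(u)=\sum_{k\in\BB Z}k\,|\wh u(k)|^2 .
\]
Then $\mcl E^{1/2}$ is a seminorm. Rotating the argument of $u$ changes $\mcl E(u)$ by at most a universal factor.

\begin{lem}\label{lem-area}
If $\mcl E(u)<\infty$, then $\sum_k|k|\,|\wh u(k)|^2\preceq\mcl E(u)$. Suppose also that $u=G\circ\phi$, where $\phi:\BB T\to\bdy\BB D$ is an orientation-preserving homeomorphism.
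\begin{enumerate}[(i)]
\item If $G$ is holomorphic in $\BB D$ and continuous up to the boundary, then $\pi\mcl A(u)=\int_{\BB D}|G'|^2$.
\item If $G$ is holomorphic in $\BB D^*\cup\{\infty\}$ and continuous up to the boundary, then $\pi\mcl A(u)=-\int_{\BB D^*}|G'|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Two points of $\BB T$ at distance at most $2\pi2^{-n}$ lie in equal or adjacent arcs of $\mcl D_n$. Hence
\[
\iint\frac{|u(s)-u(s')|^2}{|e^{is}-e^{is'}|^2}\,ds\,ds'\preceq\mcl E(u),
\]
which is the first assertion. Also, $u(\BB T)$ has zero area, since $\sum_{I\in\mcl D_n}(\diam u(I))^2\to0$.

Let $H$ be the harmonic extension of $e^{is}\mapsto u(s)$ to $\BB D$. Its Jacobian is integrable, with integral $\pi\mcl A(u)$. By the change of variables formula, this is the integral over $\zeta\in\BB C$ of the signed number of preimages of $\zeta$ under $H$. Almost every $\zeta$ is a regular value which lies outside of $u(\BB T)$. For such $\zeta$, the signed number of preimages is the winding number of $u$ around $\zeta$.

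By the argument principle, this winding number is the number of preimages of $\zeta$ under $G$ in case (i), and minus that number in case (ii). Integrating over $\zeta$ concludes the proof.
\end{proof}

\begin{lem}\label{lem-unique}
Given $\phi$ as above, there is at most one holomorphic function $F(w)=w+O(1/w)$ on $\BB D^*$, continuous up to the boundary, such that $\mcl E(F\circ\phi)<\infty$ and $F\circ\phi$ has no negative Fourier modes.
\end{lem}

\begin{proof}
If $G$ is the difference of two such functions, then $\mcl A(G\circ\phi)\geq0$. By Lemma~\ref{lem-area}(ii), $G$ is constant. It vanishes at $\infty$.
\end{proof}

We denote this function by $F_\phi$ when it exists.

\begin{prop}\label{prop-hardy}
Let $\phi,\psi:\BB T\to\bdy\BB D$ be orientation-preserving homeomorphisms. For a.e.\ $t\in\BB T$, let $f_t(w)=w+O(1/w)$ and $g_t$ be conformal maps from $\BB D^*$ and $\BB D$ onto the two sides of a Jordan curve, depending measurably on $t$. Assume that
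\[
z_t(s):=f_t(\phi(s))=g_t(\psi(s-t)),\quad\forall s\in\BB T,\qquad\text{and}\qquad\int\mcl E(z_t)\,dt<\infty .
\]
Then $F_\phi$ exists, and for every $w\in\BB D^*$,
\begin{equation}\label{eq-means}
\int f_t(w)\,dt=F_\phi(w),\qquad\int\log f_t'(w)\,dt=\log F_\phi'(w).
\end{equation}
In particular, these averages do not depend on $\psi$.
\end{prop}

\begin{proof}
\textit{Step 1: two families of inequalities.}
The normalization of $f_t$ implies that the Jordan curve lies in $\ol{B_2(0)}$. So we can expand in $L^2(\BB T^2)$:
\[
z_t(s)=\sum_{m,n\in\BB Z}a_{m,n}\,e^{ims}e^{in(s-t)} .
\]
Put $b_{m,n}=(m+n)|a_{m,n}|^2$. By Parseval's identity and Lemma~\ref{lem-area},
\[
\sum_{m,n}|b_{m,n}|=\int\sum_k|k|\,|\wh z_t(k)|^2\,dt<\infty .
\]
Define
\[
F_n=\int f_t\,e^{int}\,dt,\qquad G_m=\int g_t\,e^{-imt}\,dt .
\]
By bounded convergence, these functions are holomorphic and continuous up to the boundary. For $n\neq0$ we have $F_n(w)=O(1/w)$. Their boundary values are
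\begin{equation}\label{eq-rows}
F_n(\phi(s))=\sum_m a_{m,n}e^{i(m+n)s},\qquad G_m(\psi(s))=\sum_n a_{m,n}e^{i(m+n)s}.
\end{equation}
Both functions in~\eqref{eq-rows} have finite $\mcl E$, by Minkowski's inequality. So Lemma~\ref{lem-area} gives
\begin{equation}\label{eq-signs}
\pi\sum_m b_{m,n}=-\int_{\BB D^*}|F_n'|^2\leq0\quad(n\neq0),\qquad
\pi\sum_n b_{m,n}=\int_{\BB D}|G_m'|^2\geq0 .
\end{equation}

\textit{Step 2: the negative frequencies vanish.}
Let $P$ be the sum of $b_{m,n}$ over $\{n\geq1\}$, and let $N$ be the sum over $\{m\leq-1\}$. By~\eqref{eq-signs}, $P\leq0\leq N$. In the difference $P-N$ the terms with $m\leq-1$ and $n\geq1$ cancel, which leaves
\[
P-N=\sum_{m\geq0,\ n\geq1}|b_{m,n}|+\sum_{m\leq-1,\ n\leq0}|b_{m,n}|\geq0 .
\]
Therefore $P=N=0$, and every term on the right side vanishes.

Since $P=0$, \eqref{eq-signs} shows that $F_n\equiv0$ for all $n\geq1$. Since $a_{m,0}=0$ for $m\leq-1$, \eqref{eq-rows} shows that $F_0\circ\phi$ has no negative modes. Hence $F_0=F_\phi$, which is the first formula in~\eqref{eq-means}.

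\textit{Step 3: the logarithm.}
Each Laurent coefficient of $f_t$ at $\infty$ is a bounded function of $t$. By Step 2 it has no negative frequencies, so it belongs to the algebra $H^\infty(\BB T)$. On this algebra the mean is multiplicative. The Laurent coefficients of $\log f_t'$ are universal polynomials in those of $f_t$. So the second formula in~\eqref{eq-means} holds near $\infty$.

The left side of that formula is holomorphic in $\BB D^*$, by the distortion theorem. Its exponential therefore equals $F_\phi'$ throughout $\BB D^*$.
\end{proof}

\section{The energy estimate}\label{sec-energy}

We now verify the hypothesis of Proposition~\ref{prop-hardy}. For $k\geq0$, let
\[
A_k=\Area f^\circ\big(\{1<|w|<1+2^{1-k}\}\big).
\]
These quantities are bounded by a universal constant.

\begin{lem}\label{lem-energy}
There is a finite $C_U'$, determined by $U$, such that
\[
\mcl E(f^\circ\circ\phi)\leq C_U'\sum_{k\geq0}(k+1)^4A_k .
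\]
\end{lem}

\begin{proof}
For a dyadic arc $J\subset\bdy\BB D$ of generation $k=k(J)$, put
\[
d_J=\diam f^\circ\big(\{rx:\ x\in J,\ 2^{-k}\leq r-1\leq2^{1-k}\}\big).
\]
By Koebe distortion, $\sum_{k(J)=k}d_J^2\preceq A_k$. Following rays to the boundary and applying the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq-shadow}
(\diam f^\circ(J))^2\preceq\Big(\sum_{k\geq k(J)}\ \max_{J'\subset J,\,k(J')=k}d_{J'}\Big)^2\preceq\sum_{J'\subset J}(k(J')+1)^2d_{J'}^2 .
\end{equation}

For $I\in\mcl D_n$, choose $j=j(I)$ so that the length of $\phi(I)$ lies in $2\pi(2^{-j-1},2^{-j}]$. Cover $\phi(I)$ by at most two dyadic arcs of generation $j$ which meet it, and apply~\eqref{eq-shadow} to them.

We count how often a given $J'$ of generation $k$ appears. We must have $j\leq k$. The H\"older bound for $\phi$ then gives $n\leq C(k+1)$, with $C$ determined by $U$. For given $(j,n)$, boundedly many $I$ contribute, because the arcs $\phi(I)$ have disjoint interiors, have length of order $2^{-j}$, and meet the generation $j$ ancestor of $J'$. So $J'$ appears $O(C(k+1)^2)$ times.
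\end{proof}

\begin{lem}\label{lem-decay}
Under each of $\Pb$ and $\Pl$, there are events $E_M\in\sigma(U)$, $M\in\BB N$, whose union has probability one and which satisfy $\BB E[A_k\mathbf 1_{E_M}]\leq C_M2^{-\theta k}$ for all $k$.
\end{lem}

\begin{proof}
\textit{The ball.}
We average over the radius. Write $d=D_h(0,\cdot)$. Fix $\eta\in(0,1]$ and $\delta\in(0,\eta/3]$, and put
\[
a(r)=\frac{\Area\{r<d\leq r(1+\delta)\}}{(\capa\mcl B^\bullet_{r(1+\eta)})^2}\,\mathbf 1\{d(\infty)>r(1+\eta)\}.
\]
For $r\in[1,1+\eta/3]$, the set in the numerator lies in $\mcl B_{1+\eta}^\bullet$. A given point belongs to it for a set of $r$ of $dr/r$-measure at most $\delta$. Since $\Area K\leq\pi(\capa K)^2$ for every compact $K$,
\[
\int_1^{1+\eta/3}a(r)\,\frac{dr}r\leq\pi\delta\,\mathbf 1\{d(\infty)>1\}.
\]
By the scaling property of $\QS$, we have $\QS[a(r)]=r^{-2}\QS[a(1)]$. Hence $\BB E[a(1)]\leq C_\eta\delta$ under $\Pb$.

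Outside of $\Gamma$ we have $d=1+D_h(\Gamma,\cdot)$. So the event
\[
E_M=\big\{C_U\leq M,\ \ d(\infty)>1+1/M,\ \ \capa\mcl B^\bullet_{1+1/M}\leq M\capa\mcl B_1^\bullet\big\}
\]
is determined by $U$. Take $\eta=1/M$ and $\delta=M2^{(1-k)\theta}$, which is allowed for large $k$. By~\eqref{eq-whitney}, $A_k\leq M^2a(1)$ on $E_M$. This gives the desired bound.

\medskip
\textit{The loop.}
Embed so that $\capa\Gamma=1$, and let $E_M=\{C_U\leq M\}$. For $1<|w|\leq3$, the set $f(B(w))$ lies in $B_{20}(0)$. Let $\rho_k$ be the supremum of $\dist(f(w),\Gamma)$ over $1<|w|<1+2^{1-k}$. By Koebe's theorem, \eqref{eq-restrict} and~\eqref{eq-whitney}, on $E_M$ there is a ball $B\subset B_{20}(0)$ of radius comparable to $\rho_k$ with
\[
\frac{\mu_{\wt h}(B)}{\mu_{\wt h}(B_{20}(0))}\preceq M2^{-\theta k}.
\]
Under the product law of $(\wt h,\Gamma)$, the denominator has a finite moment of some positive order. The negative moments of the mass of a ball grow at most polynomially in the inverse radius. By a union bound over a grid, there is a $\theta'>0$ such that, except with probability $O(2^{-\theta'k})$, we have $\rho_k\leq2^{-\theta'k}$ on $E_M$.

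Next, under $\mathsf S$ the expected area of the $\ep$-neighborhood of $\Gamma$ is $O(\ep^\theta)$. Indeed, if $\dist(z,\Gamma)<\ep$, then the Brownian loop with outer boundary $\Gamma$ visits $B_\ep(z)$ without disconnecting it from $\infty$. Among loops of size of order one, this has polynomially small mass, by the positivity of the disconnection exponent~\cite{Law}.

By the Cauchy--Schwarz inequality, both estimates remain true under $\Pl$ with smaller exponents. Finally, $A_k$ is bounded and is at most the area of the $\rho_k$-neighborhood of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-mean}]
By~\eqref{eq-weld} and the removability of $\Gamma$, the map $f^\circ$ is a.s.\ a measurable function of $(\phi,\psi,T)$. So is the corresponding normalization of $g$. By Lemma~\ref{lem-twist}, taking a conditional expectation given $(U,\psi)$ amounts to integrating over the twist. Lemmas~\ref{lem-energy} and~\ref{lem-decay} show that a.s.
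\[
\BB E[\mcl E(f^\circ\circ\phi)\mid U,\psi]<\infty .
\]
So Proposition~\ref{prop-hardy} gives both formulas conditionally on $(U,\psi)$. Their right sides depend only on $U$.
\end{proof}

\section{Local exponents}\label{sec-local}

Fix $\alpha\in(-1,1)$, and let $\BB P$ be $\Pb$ or $\Pl$. Enlarge the probability space by sampling $x$ from $\nu^\alpha$, normalized to be a probability measure. Put $z=f(x)$.

By Girsanov's theorem, near $x$ the field $U$ is absolutely continuous with respect to a free-boundary GFF plus $-2\alpha\log|\cdot-x|$. Standard estimates for chaos measures~\cite{RV} then give the following, a.s.\ as $\ep\to0$. If $J_\ep$ is either of the two arcs of length $\ep$ with an endpoint at $x$, then
\begin{equation}\label{eq-gmc}
\nu^\alpha(J_\ep)=\ep^{1-\alpha^2+o(1)},\qquad\nu^{\gamma/2}(J_\ep)=\ep^{\frac\gamma2(Q-2\alpha)+o(1)} .
\end{equation}

\subsection{Zooming in at a typical point}

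Parametrize $\Gamma$ by quantum length with $\Gamma(0)=z$. For small $t>0$, let $O_t$ be the part of the outside of $\Gamma$ which is cut off by the hyperbolic geodesic from $\Gamma(-t)$ to $\Gamma(t)$, on the side of $z$. In the loop case, define $S_t$ in the same way on the inside. In the ball case, let $S_t$ be the slice. Then
\[
\Omega_t=O_t\cup\Gamma((-t,t))\cup S_t
\]
is a Jordan domain, and these domains decrease to $\{z\}$ as $t\to0$.

Let $\wt f$ be the conformal map from the upper half-plane $\BB H$ to the outside of $\Gamma$ with $\wt f(0)=z$ and $\wt f(i)=\infty$. Then $\wt f^{-1}(O_t)$ is a half-disk. Let $\mcl Y_t$ consist of the following data, rescaled by $1/t$:
\begin{itemize}
\item the field on $O_t$, in the coordinate $\wt f$ modulo dilations;
\item the analogous field on $S_t$ in the loop case, or the atoms in $[-t,t]$ in the ball case.
\end{itemize}

Let $\mcl X_t$ be the conformal class of $(\Omega_t,z)$, decorated by the curve $\Gamma$, the domains $\Omega_{ut}$ for $u\leq1$, the coordinate $\wt f$ modulo dilations, the area measure, and the internal metric on $\Omega_t\setminus\Gamma$. The last two are rescaled by $1/t$. There is a measurable map $\Theta$, not depending on $t$, with $\mcl X_{t/e}=\Theta(\mcl X_t)$.

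\begin{lem}\label{lem-zoom}
Under any probability measure $\BB P'\ll\BB P$, the laws of $\mcl Y_t$ and $\mcl X_t$ converge in total variation as $t\to0$. The limits do not depend on $\BB P'$. If $\BB Q$ is the limiting law of $\mcl X_t$ and $G\geq0$ is measurable and finite, then a.s.\ the Ces\`aro averages of $G(\mcl X_{e^{-n}})$ converge to $\BB Q[G]$.
\end{lem}

\begin{proof}
We compare with a reference law under which the two sides are independent. On the outside, take a free-boundary GFF on $\BB H$ plus $-2\alpha\log|\cdot|$. On the inside, take a free-boundary GFF plus $-\gamma\log|\cdot|$ in the loop case, and a Poisson measure of intensity $ds\otimes\BB N_0$ in the ball case.

By Lemma~\ref{lem-twist} and Propositions~\ref{prop-ball} and~\ref{prop-loop}, the data in a small fixed neighborhood of the marked point are absolutely continuous with respect to the reference law. This holds off an event whose probability tends to zero with the size of the neighborhood. The germ $\sigma$-algebra of the reference law is trivial. So, by backward martingale convergence, the total variation distance between the law of the data under $\BB P'$ and the reference law tends to zero as the neighborhood shrinks.

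Under the reference law, the rescaled Poisson measure has a law which does not depend on $t$. The rescaled fields converge locally in total variation to a $2\alpha$-quantum wedge and a $\gamma$-quantum wedge; see~\cite{She} and the proof of~\cite[Proposition 4.7]{DMS}. This proves the statement for $\mcl Y_t$.

Now couple two spheres so that $\mcl Y_t$ for the first equals $\mcl Y_{t'}$ for the second. This gives a homeomorphism $\Omega_t\to\Omega_{t'}$ which preserves the decorations. It is conformal on $O_t$. It is also conformal on $S_t$, where in the ball case we use Proposition~\ref{prop-conformal}. By Lemma~\ref{lem-reg} it is conformal on $\Omega_t$, so $\mcl X_t=\mcl X_{t'}$. Hence the laws of $\mcl X_t$ are Cauchy in total variation, and their limit $\BB Q$ does not depend on $\BB P'$.

The law $\BB Q$ is $\Theta$-invariant. By Birkhoff's theorem, the limit $\ol G\in[0,\infty]$ of the Ces\`aro averages exists $\BB Q$-a.s.\ and has mean $\BB Q[G]$. Its existence and its value do not depend on the starting scale. So $\ol G$ exists $\BB P$-a.s., and its law under every $\BB P'\ll\BB P$ is its law under $\BB Q$. This forces $\ol G$ to be constant.
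\end{proof}

\begin{lem}\label{lem-exponent}
For each of the two models, there is a deterministic $\sigma\in(0,\infty)$ such that a.s.
\begin{align}
|f(w)-z|&=|w-x|^{\sigma+o(1)}&&\text{as }w\to x\text{ in }\ol{\BB D^*},\label{eq-e1}\\
|f'((1+\ep)x)|&=\ep^{\sigma-1+o(1)}&&\text{as }\ep\to0,\label{eq-e2}
\end{align}
and, as $r\to0$,
\begin{equation}\label{eq-e3}
\sup_{u,v\in B_r(z)}D_h(u,v)=r^{\xi(Q-2\alpha)/\sigma+o(1)},\qquad\mu_h(B_r(z))=r^{\gamma(Q-2\alpha)/\sigma+o(1)} .
\end{equation}
\end{lem}

\begin{proof}
Let $\chi_t:\BB D\to\Omega_t$ be conformal with $\chi_t(0)=z$, and put $r_t=|\chi_t'(0)|$. The quantity $\log(r_t/r_{t/e})$ is a positive function of $\mcl X_t$. By Lemma~\ref{lem-zoom} and monotonicity, $\log r_t/\log t$ converges a.s.\ to a deterministic $\kappa\in(0,\infty]$.

Let $\rho_t=\diam\wt f^{-1}(O_t)$ and $\ep_t=t^{2/(\gamma(Q-2\alpha))}$. By~\eqref{eq-gmc}, $\rho_t=\ep_t^{1+o(1)}$. Moreover, $f^{-1}(O_t)$ lies between two neighborhoods of $x$ in $\BB D^*$ of radius $\ep_t^{1+o(1)}$.

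Say that $t$ is \emph{$M$-good} if the following hold.
\begin{enumerate}[(a)]
\item $\Omega_{t/M}\subset\chi_t(\frac12\BB D)$ and $\mu_h(\Omega_t)\in[t^2/M,Mt^2]$.
\item Each point of $\Omega_{t/M}\setminus\Gamma$ is joined to $z$ by a path in $\Omega_t\setminus\Gamma$ of $D_h$-length at most $M\sqrt t$.
\item For some $y\in[\rho_t/M,\rho_t]$, the ball $B=B_{y/2}(iy)$ satisfies
\[
\wt f(\ol B)\subset\chi_t(\tfrac12\BB D),\qquad y\,|(\chi_t^{-1}\circ\wt f)'(iy)|\in[1/M,M],\qquad D_h\big(\wt f(iy),\wt f(\bdy B)\big)\geq\sqrt t/M .
\]
\end{enumerate}
This is a property of $\mcl X_t$. For fixed $t$, it a.s.\ holds for all large $M$. For (b), on a quantum disk side we use chains of the balls from the proof of Lemma~\ref{lem-reg}. In a slice, we follow the geodesics to $0$ until they merge.

Since $\BB Q$ is a total variation limit, we can fix $M$ so that the property has positive $\BB Q$-probability. By Lemma~\ref{lem-zoom}, the set of $n$ for which $e^{-n}$ is $M$-good then has a positive asymptotic density. In particular, every small $t$ lies between two good scales of the form $t^{1+o(1)}$.

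At a good scale, (c) and Koebe distortion show that $y|\wt f'(iy)|$ is comparable to $r_t$. The points $\wt f(iy)$ lie on the image of the ray $\{(1+\ep)x\}$, with $\ep$ comparable to $y$. The distortion theorem gives $|f'((1+\ep)x)|\geq c\,\ep$. Hence $\kappa<\infty$. Put
\[
\sigma=\tfrac\gamma2(Q-2\alpha)\,\kappa,\qquad\text{so that}\qquad r_t=\ep_t^{\sigma+o(1)} .
\]
This gives~\eqref{eq-e2} along good scales. It extends to all $\ep$, because $\log|f'((1+\ep)x)|$ is a Lipschitz function of $\log\ep$.

By Koebe's theorem, (a), and monotonicity in $t$,
\[
B_{r_t/4}(z)\subset\Omega_t\subset B_{r_t^{1+o(1)}}(z).
\]
This gives~\eqref{eq-e1}. Conditions (a)--(c) and monotonicity also show that $\mu_h(\Omega_t)=t^{2+o(1)}$, and that $\Omega_t$ has $D_h$-diameter $t^{1/2+o(1)}$. Since $\xi=\gamma/4$, this gives~\eqref{eq-e3}.
\end{proof}

\subsection{Identification of the exponent}

We write $\sigma^{\mathrm{ball}}$ and $\sigma^{\mathrm{loop}}$ for the constants from Lemma~\ref{lem-exponent}.

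\begin{lem}\label{lem-sle}
We have $\sigma^{\mathrm{loop}}=(Q-2\alpha)/(Q-\alpha)$.
\end{lem}

\begin{proof}
We use the welding theorems of~\cite[Section 1.2]{DMS}. A $\beta$-quantum wedge has weight $\gamma(\gamma/2+Q-\beta)$, and an $\alpha$-quantum cone has weight $2\gamma(Q-\alpha)$. Welding two independent wedges along both pairs of boundary rays, according to quantum length, gives a cone whose weight is the sum of the two weights.

In the loop case, the limit of $\mcl Y_t$ is a piece of two independent wedges with $\beta=2\alpha$ and $\beta=\gamma$. Their total weight is
\[
\gamma(\gamma/2+Q-2\alpha)+2=2\gamma(Q-\alpha).
\]
So they weld to an $\alpha$-quantum cone.

For small $t$, we can couple $\mcl Y_t$ to agree with its limit with positive probability. On that event, removability gives a conformal map from a neighborhood of $z$ to a neighborhood of the origin of the cone. It preserves quantum area up to a constant factor. In an $\alpha$-quantum cone, the mass of $B_r(0)$ is a.s.\ $r^{\gamma(Q-\alpha)+o(1)}$. Comparing with~\eqref{eq-e3} gives the lemma.
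\end{proof}

\begin{lem}\label{lem-equal}
We have $\sigma^{\mathrm{ball}}=\sigma^{\mathrm{loop}}$.
\end{lem}

\begin{proof}
The point $x$ is conditionally independent of $f^\circ$ given $U$. So, by Theorem~\ref{thm-mean}, in both models
\[
\frac{\log|F_\phi'((1+\ep)x)|}{\log\ep}=\BB E\left[\frac{\log|(f^\circ)'((1+\ep)x)|}{\log\ep}\ \Big|\ U,x\right].
\]
By the distortion theorem, the ratio inside the expectation is bounded by a universal constant for $\ep\leq1/2$. We let $\ep=2^{-n}\to0$ and apply~\eqref{eq-e2} and bounded convergence. The left side converges a.s.\ to $\sigma^{\mathrm{ball}}-1$ under $\Pb$, and to $\sigma^{\mathrm{loop}}-1$ under $\Pl$.

The left side is the same function of $(\phi,x)$ in both models. By Lemma~\ref{lem-twist}, the two laws of $(\phi,x)$ are mutually absolutely continuous. So the limits agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By the last two lemmas, Lemma~\ref{lem-exponent} holds under $\Pb$ with $\sigma=(Q-2\alpha)/(Q-\alpha)$. Then~\eqref{eq-e3} says that $z\in\wh{\mcl T}_h^\alpha$.

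The map $f$ is a homeomorphism from $\bdy\BB D$ to $\Gamma$. So, by~\eqref{eq-e1}, the set $f^{-1}(\Gamma\cap B_r(z))$ lies between two arcs centered at $x$ of length $r^{1/\sigma+o(1)}$. By~\eqref{eq-gmc},
\[
\frk m^0(B_r(z))=r^{1/\sigma+o(1)},\qquad\frk m^\alpha(B_r(z))=r^{(1-\alpha^2)/\sigma+o(1)}=r^{\Delta(\alpha)+o(1)} .
\]
The statement about dimension follows from the mass distribution principle and a covering argument.
\end{proof}

\section{Lower bounds for Hausdorff dimension}\label{sec-sets}

We return to the whole-plane GFF. The two lemmas in this section hold for every $\gamma\in(0,2)$.

\begin{lem}\label{lem-fixed}
Consider a property of the pair $(h,\mcl B_s^\bullet)$ which is unchanged when we dilate the plane, and when we add a constant to $h$ while keeping the set fixed. If a.s.\ it holds for Lebesgue-a.e.\ $s>0$, then for each fixed $s>0$ it holds a.s.
\end{lem}

\begin{proof}
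The field $h^r=h(r\,\cdot)-h_r(0)$ has the same law as $h$. The property holds for $h^r$ at radius $s$ if and only if it holds for $h$ at radius $s\,r^{\xi Q}e^{\xi h_r(0)}$. As a function of $\log r$, the logarithm of this radius is a Brownian motion with drift. Its occupation measure is a.s.\ absolutely continuous. So a.s.\ the property holds for $h^r$ at radius $s$, for a.e.\ $r$. We conclude by Fubini's theorem.
\end{proof}

The next lemma is a form of the Eilenberg inequality.

\begin{lem}\label{lem-slice}
Let $X$ be a countable union of sets on each of which $d=D_h(0,\cdot)$ is $\beta$-H\"older continuous. Let $\Delta>0$. If $\dim_{\mcl H}^0(X\cap\{d=t\})\geq\Delta$ for a.e.\ $t\in(0,s)$, then $\dim_{\mcl H}^0X\geq\Delta+\beta$.
\end{lem}

\begin{proof}
Suppose that $\dim_{\mcl H}^0X<\Delta'+\beta$ for some $\Delta'\in(0,\Delta)$. Cover one of the pieces by subsets $E_j$ for which $\sum_j(\diam E_j)^{\Delta'+\beta}$ is arbitrarily small. Let $I_j$ be the smallest closed interval containing $d(E_j)$. Then
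\[
\int\sum_{j:\,t\in I_j}(\diam E_j)^{\Delta'}\,dt\preceq\sum_j(\diam E_j)^{\Delta'+\beta}.
\]
So a.e.\ level set of $d$ in this piece has dimension at most $\Delta'$. This holds for every piece, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sets}]
Call a filled metric ball \emph{good} if the intersection of its boundary with $\wh{\mcl T}_h^\alpha$ has Euclidean dimension at least $\Delta(\alpha)$.

\medskip
\textit{Step 1: quantum typical centers.}
By Theorem~\ref{thm-main}, scaling and Fubini's theorem, for the field~\eqref{eq-LF} the ball $\mcl B_s^\bullet$ is good for a.e.\ $s<D_h(0,\infty)$.

For $R>0$, consider the statement that $\mcl B_s^\bullet$ is good for a.e.\ $s$ with $\mcl B_s^\bullet\subset B_R(0)$. It depends only on the field in $B_R(0)$, modulo additive constant. The function $\log_+|\cdot|$ has locally finite Dirichlet energy. So, by absolute continuity, the statement holds a.s.\ for $h^0-\gamma\log|\cdot|$, for every $R$.

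Seen from a point sampled from $\mu_h$, a whole-plane GFF is absolutely continuous with respect to this field on bounded sets, modulo additive constant. Hence a.s., for $\mu_h$-a.e.\ center, the filled ball of a.e.\ radius is good.

\medskip
\textit{Step 2: the center $0$.}
We use confluence of geodesics~\cite[Theorem 1.2]{GPS}. Almost surely, for each bounded neighborhood $V$ of $0$, there are a neighborhood $V'\subset V$ of $0$ and a point $z_0$ such that every geodesic from $V'$ to $\BB C\setminus V$ passes through $z_0$.

Since $\mu_h(V')>0$, we can choose a center $z\in V'$ as in Step 1. Outside of $V$, the difference $D_h(z,\cdot)-D_h(0,\cdot)$ is a constant $c$. Suppose that $s$ exceeds twice the $D_h$-diameter of $V$. Then the ball of radius $s$ around $0$ equals the ball of radius $s+c$ around $z$.

Letting $V$ shrink, we find that a.s.\ $\mcl B_s^\bullet$ is good for a.e.\ $s$. Lemma~\ref{lem-fixed} now gives the first bound.

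\medskip
\textit{Step 3: the net.}
Let $0<\beta<\xi(Q-\alpha)$. The set $\wh{\mcl T}_h^\alpha$ is covered by the sets
\[
\Big\{z\in B_M(0):\ \sup_{u,v\in B_r(z)}D_h(u,v)\leq r^\beta,\ \ \forall r<1/M\Big\},\qquad M\in\BB N .
\]
On each of them, $D_h(0,\cdot)$ is $\beta$-H\"older continuous. Apply Lemma~\ref{lem-slice} to $X=\mcl N_s\cap\wh{\mcl T}_h^\alpha$, and let $\beta\to\xi(Q-\alpha)$.
\end{proof}

\section{Harmonic measure for general \texorpdfstring{$\gamma$}{gamma}}\label{sec-general}

Let $\gamma\in(0,2)$ and let $h$ be a whole-plane GFF. We no longer have independence of the two sides of $\Gamma=\bdy\mcl B_s^\bullet$. We use instead that the conditional mean of the field outside of $\Gamma$ is harmonic. Let $\mcl T_h^0$ be the set of $z$ for which $h_r(z)=o(\log r^{-1})$ as $r\to0$.

\begin{lem}\label{lem-zero}
Almost surely, harmonic measure on $\Gamma$ is carried by $\mcl T_h^0$.
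\end{lem}

\begin{proof}
It suffices to work on the event $\ol{\BB D}\subset\mcl B_s^\bullet$. Indeed, Fubini's theorem and scale invariance then give the statement for a.e.\ $s$, and Lemma~\ref{lem-fixed} applies.

The filled ball is a local set~\cite[Lemma 2.1]{GM20}. So outside of $\Gamma$ we can write $h=\mathring h+\frk h$, where $\frk h$ is harmonic and $\mathring h$ is conditionally a zero-boundary GFF. Let $f$ be the outer conformal map, as before.

\medskip
\textit{Step 1: a bound along all rays.}
For a dyadic square $S$, let $S^*$ be the concentric square of twice the side length. For a distribution $g$, let $Y_S(g)$ be its $H^{-1}$ norm after $S^*$ is mapped affinely to the unit square. Put $X_S(g)=\inf_{c\in\BB R}Y_S(g-c)$. By the Poincar\'e inequality,
\[
X_S(g)^2\preceq\int_{S^*}|\nabla g|^2 .
\]

Call two dyadic squares adjacent if they touch and their side lengths differ by a factor of at most $4$. A \emph{cluster} is a connected family of squares for which the $S^*$ have overlap bounded by a fixed large constant. For a cluster of $n$ squares, the seminorm $(\sum_SX_S(h)^2)^{1/2}$ has mean $O(\sqrt n)$. It is $O(1)$-Lipschitz in the Dirichlet norm. The number of such clusters containing a given square is $e^{O(n)}$. By Gaussian concentration and the Borel--Cantelli lemma, a.s.\ $\sum_SX_S(h)^2=O(n)$, uniformly over these clusters.

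Now take a Whitney decomposition of the outside of $\Gamma$, fine enough that each $S^*$ is at distance comparable to its size from $\Gamma$. For $x\in\bdy\BB D$, the squares which meet $f(\{rx:1+2^{-n}\leq r\leq2\})$ form a cluster of size $O(n)$. This cluster contains one of finitely many fixed squares. Given the ball, each $Y_S(\mathring h)$ for these squares has a uniformly Gaussian tail, by conformal invariance and Koebe distortion. So the preceding argument also applies to $\mathring h$. A union bound gives in addition that $\max_SY_S(\mathring h)=O(\sqrt n)$, uniformly in $x$.

Since $\frk h$ is harmonic,
\[
\diam(S)\sup_S|\nabla\frk h|\preceq X_S(h)+X_S(\mathring h).
\]
Hence $\frk u=\frk h\circ f$ a.s.\ satisfies
\begin{equation}\label{eq-square}
\sup_{x\in\bdy\BB D}\int_{2^{-n}}^1\ep\,|\nabla\frk u((1+\ep)x)|^2\,d\ep=O(n).
\end{equation}

\textit{Step 2: a law of large numbers.}
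Integrate~\eqref{eq-square} over $x$ and expand the harmonic function $\frk u$ in a Fourier series. This gives
\[
\int_{\bdy\BB D}\frk u((1+2^{-n})x)^2\,dx=O(n).
\]
By Chebyshev's inequality and the Borel--Cantelli lemma, for a.e.\ $x$ we have $|\frk u((1+2^{-n})x)|\leq n^{9/10}$ for all large perfect squares $n$. By~\eqref{eq-square} and the Cauchy--Schwarz inequality, the oscillation between consecutive squares is $O(n^{3/4})$. So $\frk u((1+2^{-n})x)=o(n)$ for a.e.\ $x$.

\medskip
\textit{Step 3: circle averages.}
Let $y_n=f((1+2^{-n})x)$. Consider the average of $h$ against a smooth radial bump centered at $y_n$, whose radius is a small fixed multiple of $\dist(y_n,\Gamma)$. By Step 2 and the bound on $Y_S(\mathring h)$, this average is $o(n)$.

Makarov's law of the iterated logarithm~\cite{Mak} gives $\log|f'((1+2^{-n})x)|=o(n)$ for a.e.\ $x$. So $\dist(y_n,\Gamma)$ and $|y_n-f(x)|$ are both $2^{-n+o(n)}$.

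Finally, fix $\zeta>0$. Consider a bump average and a circle average whose radii are within a factor $2^{\zeta n}$ of $2^{-n}$, and whose centers are within $2^{-(1-\zeta)n}$ of each other. Their difference has variance $O(\zeta n)$. By the Borell--TIS inequality and a union bound, a.s.\ all such differences in a bounded region are $O(\sqrt\zeta\,n)$ for large $n$. Letting $\zeta\to0$ shows that $f(x)\in\mcl T_h^0$ for a.e.\ $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-general}]
Fix a small $\zeta>0$. The set $\mcl T_h^0$ is covered by the sets
\[
X^M=\big\{z\in B_M(0):\ |h_r(z)|\leq\zeta\log r^{-1},\ \ \forall r<1/M\big\},\qquad M\in\BB N .
\]
By~\cite[Proposition 3.1]{DFGPS} and a union bound over a grid, the following holds a.s.\ for all small dyadic $r$ and all $z\in B_M(0)$. There is a path around $B_r(z)\setminus B_{r/2}(z)$, and a path across $B_r(z)\setminus B_{r/4}(z)$, each of $D_h$-length at most $r^{\xi Q-\zeta}e^{\xi h_r(z)}$. Concatenating these paths over all smaller scales gives
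\[
D_h(z,z')\preceq|z-z'|^{\xi Q-(1+\xi)\zeta},\qquad z,z'\in X^M ,
\]
with a random implicit constant.

Hence $\dim_{\mcl H}^\gamma X\leq(\xi Q)^{-1}\dim_{\mcl H}^0X$ for every Borel set $X\subset\mcl T_h^0$. The reverse inequality holds a.s.\ for all such $X$ simultaneously, by~\cite[Proposition 2.5]{GP}. Harmonic measure has Euclidean dimension one~\cite{Mak}. So, by Lemma~\ref{lem-zero}, it has quantum dimension $1/(\xi Q)$.

The same two facts show that a.s.\ $\dim_{\mcl H}^0(\bdy\mcl B_t^\bullet\cap\mcl T_h^0)\geq1$ for a.e.\ $t$. We apply Lemma~\ref{lem-slice} to $\mcl N_s\cap\mcl T_h^0$ and let $\zeta\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACSW} M.~Ang, G.~Cai, X.~Sun, and B.~Wu. SLE loop measure and Liouville quantum gravity. Preprint, 2024.

\bibitem{AHS23} M.~Ang, N.~Holden, and X.~Sun. The SLE loop via conformal welding of quantum disks. \emph{Electron. J. Probab.} 28, 2023.

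\bibitem{AHS24} M.~Ang, N.~Holden, and X.~Sun. Integrability of SLE via conformal welding of random surfaces. \emph{Comm. Pure Appl. Math.} 77, 2024.

\bibitem{ARS} M.~Ang, G.~Remy, and X.~Sun. FZZ formula of boundary Liouville CFT via conformal welding. \emph{J. Eur. Math. Soc.} 27, 2025.

\bibitem{AJKS} K.~Astala, P.~Jones, A.~Kupiainen, and E.~Saksman. Random conformal weldings. \emph{Acta Math.} 207, 2011.

\bibitem{BGH} M.~Bhatia, E.~Gwynne, and B.~Harper. Dimension lower bounds in random geometry via Lipschitz functions. arXiv:2606.10496.

\bibitem{DDDF} J.~Ding, J.~Dub\'edat, A.~Dunlap, and H.~Falconet. Tightness of Liouville first passage percolation for $\gamma\in(0,2)$. \emph{Publ. Math. IH\'ES} 132, 2020.

\bibitem{DFGPS} J.~Dub\'edat, H.~Falconet, E.~Gwynne, J.~Pfeffer, and X.~Sun. Weak LQG metrics and Liouville first passage percolation. \emph{Probab. Theory Related Fields} 178, 2020.

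\bibitem{DMS} B.~Duplantier, J.~Miller, and S.~Sheffield. Liouville quantum gravity as a mating of trees. \emph{Ast\'erisque} 427, 2021.

\bibitem{G20} E.~Gwynne. The dimension of the boundary of a Liouville quantum gravity metric ball. \emph{Comm. Math. Phys.} 378, 2020.

\bibitem{GM20} E.~Gwynne and J.~Miller. Confluence of geodesics in Liouville quantum gravity for $\gamma\in(0,2)$. \emph{Ann. Probab.} 48, 2020.

\bibitem{GM21} E.~Gwynne and J.~Miller. Existence and uniqueness of the Liouville quantum gravity metric for $\gamma\in(0,2)$. \emph{Invent. Math.} 223, 2021.

\bibitem{GMS} E.~Gwynne, J.~Miller, and S.~Sheffield. The Tutte embedding of the Poisson--Voronoi tessellation of the Brownian disk converges to $\sqrt{8/3}$-Liouville quantum gravity. \emph{Comm. Math. Phys.} 374, 2020.

\bibitem{GP} E.~Gwynne and J.~Pfeffer. KPZ formulas for the Liouville quantum gravity metric. \emph{Trans. Amer. Math. Soc.} 375, 2022.

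\bibitem{GPS} E.~Gwynne, J.~Pfeffer, and S.~Sheffield. Geodesics and metric ball boundaries in Liouville quantum gravity. \emph{Probab. Theory Related Fields} 182, 2022.

\bibitem{HWWM} W.~Huang, R.~Wang, Y.~Wu, and D.~Meng. Le Gall's metric conjecture for circle packings of uniform simple triangulations. arXiv:2612.01876.

\bibitem{JS} P.~W.~Jones and S.~K.~Smirnov. Removability theorems for Sobolev functions and quasiconformal maps. \emph{Ark. Mat.} 38, 2000.

\bibitem{Law} G.~F.~Lawler. The dimension of the frontier of planar Brownian motion. \emph{Electron. Comm. Probab.} 1, 1996.

\bibitem{LG19} J.-F.~Le Gall. Brownian disks and the Brownian snake. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55, 2019.

\bibitem{LG22} J.-F.~Le Gall. Geodesic stars in random geometry. \emph{Ann. Probab.} 50, 2022.

\bibitem{Mak} N.~G.~Makarov. On the distortion of boundary sets under conformal mappings. \emph{Proc. London Math. Soc.} 51, 1985.

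\bibitem{McM} C.~T.~McMullen. Complex earthquakes and Teichm\"uller theory. \emph{J. Amer. Math. Soc.} 11, 1998.

\bibitem{MSqle} J.~Miller and S.~Sheffield. Quantum Loewner evolution. \emph{Duke Math. J.} 165, 2016.

\bibitem{MS1} J.~Miller and S.~Sheffield. Liouville quantum gravity and the Brownian map I: the $\mathrm{QLE}(8/3,0)$ metric. \emph{Invent. Math.} 219, 2020.

\bibitem{MS2} J.~Miller and S.~Sheffield. Liouville quantum gravity and the Brownian map II: geodesics and continuity of the embedding. \emph{Ann. Probab.} 49, 2021.

\bibitem{MSax} J.~Miller and S.~Sheffield. An axiomatic characterization of the Brownian map. \emph{J. \'Ec. polytech. Math.} 8, 2021.

\bibitem{NS} S.~Nag and D.~Sullivan. Teichm\"uller theory and the universal period mapping via quantum calculus and the $H^{1/2}$ space on the circle. \emph{Osaka J. Math.} 32, 1995.

\bibitem{RV} R.~Rhodes and V.~Vargas. Gaussian multiplicative chaos and applications: a review. \emph{Probab. Surv.} 11, 2014.

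\bibitem{She} S.~Sheffield. Conformal weldings of random surfaces: SLE and the quantum gravity zipper. \emph{Ann. Probab.} 44, 2016.

\bibitem{Wer} W.~Werner. The conformally invariant measure on self-avoiding loops. \emph{J. Amer. Math. Soc.} 21, 2008.

\end{thebibliography}

\end{document}
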